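\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dif}{\mathrm d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\title{Freezing of the optical--branch energy in a diatomic FPU chain:
a proof by time averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Maiocchi's theorem on the FPU chain with
alternating masses $m_1\gg m_2$: at large inverse temperature $\beta$,
and uniformly in the number of particles, the energies of the optical
and acoustic branches stay correlated with their initial values for
times of order $\beta^{S/2}$, with $S=\lfloor\sqrt{m_1/m_2}/2\rfloor$.
The approximate constant of motion is given by one explicit time
average. No normal form and no graph expansion are needed.
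\end{abstract}

\section{Introduction}

This paper concerns the Fermi--Pasta--Ulam (FPU) chain in which heavy
and light particles alternate. Its linear frequencies form an acoustic
and an optical branch, and for a large mass ratio the two branches
exchange energy very slowly. Maiocchi \cite{M} proved that this
freezing survives in the thermodynamic limit: in the Gibbs state, the
autocorrelations of the two energies hardly change up to times of order
$\beta^{S/2}$. The earlier results \cite{GGMV,BG} required the total
energy to remain bounded; see \cite{survey} for a recent review.

The proof in \cite{M}, the only one we know, has two long parts. An
approximate constant of motion is built by Lie transforms and estimated
recursively. The variances of polynomials in the normal modes are then
bounded by counting graphs. Here we replace both parts. The constant of
motion is given by the closed formula (\ref{eq:Phi}), a weighted time
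average along the Taylor expansion of the flow. Its conservation
follows from the fact that frequencies add under multiplication, and
its size from Duhamel's formula. Since the formula is written in the
particle variables, the variances reduce to those of sums of mostly
independent terms.

The passage from an approximate constant of motion to time correlations
is that of \cite{C,CM,MBC}, as in \cite{M}. Several of our other tools
also have precedents. Adiabatic invariants arise as Noether charges of
a formal circle action in Kruskal's theory \cite{K,BS} and in modulated
Fourier expansions \cite{GHL}; Lemma~\ref{lem:conserved} is an identity
of this kind. Weighted averages along orbits replace changes of
variables in the discrete averaging of \cite{GV}, and smooth time
filters are used to exploit a spectral gap in quantum lattice systems
\cite{HW}. Cyclic polynomials in the particle variables are used in
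\cite{GPP,GMMP}, and the comparison of a conditioned measure with a
product measure by a local limit theorem is classical \cite{DF}. An
approximate constant of motion similar to that of \cite{M} was obtained
for a pinned chain in \cite{HL}, again by normal forms. What we believe
to be new is formula (\ref{eq:Phi}) together with
Lemma~\ref{lem:leibniz}. No result from these works is assumed below.

Section~\ref{sec:model} describes the model and states
Theorem~\ref{th:main}. Section~\ref{sec:technical} proves the auxiliary
Theorem~\ref{th:aux} on the constant of motion, and
Section~\ref{sec:deduction} deduces Theorem~\ref{th:main} from it. Some
comments follow in Section~\ref{sec:remarks}. Two standard
computations, on the normal modes and on the Gibbs measure, are given
in the appendices.

\section{Description of the model and main results}\label{sec:model}

We number the $2N$ particles consecutively, with $m_j=m_1$ for odd $j$
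and $m_j=m_2<m_1$ for even $j$, and set
$$
H=\sum_{j=1}^{2N}\Bigl(\frac{p_j^2}{2m_j}+V(x_{j+1}-x_j)\Bigr),\qquad
V(r)=\frac K2r^2(1+Ar+Br^2),
$$
where $x_{2N+1}=x_1$. The origin is assumed to be the unique global
minimum of $V$, that is,
\begin{equation}\label{eq:V}
K>0,\qquad \inf_r\,(1+Ar+Br^2)>0 .
\end{equation}
This assumption is tacit in \cite{M}, where the moment bounds of
Lemma~6 express the concentration of the Gibbs measure at $r=0$.
Convexity is not required.

The quadratic part of $H$ is $H_0=E^++E^-$, where
$$
E^\pm=\frac12\sum_{k\in\Z_N}
\bigl(|\hat p^\pm_k|^2+(\omega_k^\pm)^2|\hat q_k^\pm|^2\bigr)
$$
are the energies of the optical ($+$) and acoustic ($-$) normal modes,
and
\begin{equation}\label{eq:freq}
(\omega_k^\pm)^2=\frac{K}{m_1m_2}\Bigl(m_1+m_2\pm
\sqrt{m_1^2+m_2^2+2m_1m_2\cos(2\pi k/N)}\Bigr).
\end{equation}
Let $\mu$ be the Gibbs probability measure, proportional to
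$e^{-\beta H}\dif p\,\dif x$, on the phase space modulo rigid
translations. We write $\langle F\rangle$ and $\sigma_F^2$ for the mean
and variance of $F$, and $F_t$ for its evolution under the flow, which
preserves $\mu$. The time autocorrelation is
$C_F(t)=\langle F_tF\rangle-\langle F\rangle^2$.

\begin{theorem}\label{th:main}
There are constants $\beta^*\ge1$, $N^*$, $M>2$, $K_2$, depending only
on $V$, and a time $K_1>0$, depending only on $V$ and the masses, with
the following property. If $\beta>\beta^*$, $N>N^*$, $m_1/m_2>M$ and
$S=\lfloor\sqrt{m_1/m_2}/2\rfloor$, then
\begin{equation}\label{eq:main}
|C_{E^\pm}(t)-C_{E^\pm}(0)|\le
K_2\Bigl(\frac1\beta+\frac{m_2^2}{m_1^2}\Bigr)\sigma^2_{E^\pm}
\qquad\mbox{for }|t|\le K_1\beta^{S/2}.
\end{equation}
For $\beta>\beta^*(m_1/m_2)^{27}$ one may take $K_1=\sqrt{m_1/(2K)}$.
\end{theorem}

\begin{corollary}\label{cor:main}
Under the same hypotheses, for each $|t|\le K_1\beta^{S/2}$ and each
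$\delta>0$,
$$
\mu\bigl(|E^\pm_t-E^\pm|>\delta\,\sigma_{E^\pm}\bigr)\le
\frac{2K_2}{\delta^2}\Bigl(\frac1\beta+\frac{m_2^2}{m_1^2}\Bigr).
$$
\end{corollary}

Theorem~\ref{th:main} is Theorem~1 of \cite{M}, with both terms of the
error $\beta^{-1/2}+m_2/m_1$ replaced by their squares. The dependence
of the constants on the masses is not displayed in \cite{M}, so we
spell out the comparison. Multiplying both masses by a common factor
only rescales time; constants independent of the masses would therefore
give the bound for all times. Moreover, the proof in
\cite[Section~3.4]{M} produces a factor $C^S(S!)^{5/2}$, which has to
be absorbed either in $K_1$ or in $\beta^*$. Theorem~\ref{th:main}
covers both choices, the second with a threshold polynomial in $S$
instead of factorial. Neither proof gives a threshold and a
dimensionless time prefactor that are simultaneously independent of
the mass ratio.

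The corollary is what Chebyshev's inequality yields. The one in
\cite{M} is worded with a time--independent exceptional set of measure
$O(\beta^{-S/2})$, which does not follow from that inequality and is
not claimed here.

\section{Proof of Theorem~\ref{th:main}: main technical part}
\label{sec:technical}

Put $\gamma=\sqrt{m_2/m_1}$ and $\Omega=\sqrt{2K/m_2}$. In this section
time is measured in units of $\Omega^{-1}$. The letters $C,c,C_1,\dots$
denote positive constants depending only on $V$.

\begin{theorem}\label{th:aux}
There are $\beta^*,N^*,C_1,C_2$, depending only on $V$, such that for
$\beta>\beta^*$, $N>N^*$ and every integer $2\le n\le 3/(4\gamma)$
there is a real polynomial $\Phi$ with
\begin{equation}\label{eq:aux}
\sigma_{\dot\Phi}\le\sqrt N\Bigl(\frac{C_1n^9}{\beta}\Bigr)^{(n+1)/2},
\qquad
\sigma_{E^+-\Phi}\le C_2\frac{\sqrt N}{\beta}
\Bigl(\frac1{\sqrt\beta}+\gamma^2\Bigr).
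\end{equation}
\end{theorem}

We use the variables $u_j=p_j/\sqrt{m_j}$ and
$v_j=\sqrt K(x_{j+1}-x_j)$, listed along a ring as
$z=(z_a)_{a\in\Z_{4N}}=(u_1,v_1,u_2,v_2,\dots)$. With
$U(v)=V(v/\sqrt K)$, one has
$$
H=\sum_j\bigl(\tfrac12u_j^2+U(v_j)\bigr),\qquad H_0=\tfrac12|z|^2,
\qquad \dot z=J\nabla H .
$$
We need only the following facts, checked in Appendix~\ref{app:modes}.
The constant matrix $J$ is real and skew--symmetric, couples only
neighbouring indices, and has entries of modulus less than one. Both
$J$ and $H$ are invariant under the shift $\tau:z_a\mapsto z_{a+4}$.
The eigenvalues $i\omega$ of $J$ satisfy
\begin{equation}\label{eq:bands}
|\omega|\le\gamma\quad\mbox{(acoustic)}\qquad\mbox{or}\qquad
1\le|\omega|\le\sqrt{1+\gamma^2}\quad\mbox{(optical)},
\end{equation}
and $E^\pm=\frac12z\cdot P^\pm z$, where $P^\pm$ are the spectral
projections on the two bands. In particular every $\omega$ is within
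$\gamma$ of an integer.

\subsection{The formula for the constant of motion}

The time derivative of a polynomial in $z$ is given by the derivation
$L=(J\nabla H)\cdot\nabla=L_0+L_1+L_2$, where $L_k$ raises the degree
by $k$. Let $\A$ be the finite--dimensional algebra of complex
polynomials in the $4N$ independent variables $z_a$, modulo terms of
degree greater than $n$. We identify its elements with polynomials of
degree at most $n$. Since $L$ never lowers degrees, it acts on $\A$ as
a derivation, and $e^{tL}$ is an automorphism of $\A$.

The \emph{order} of $f\in\A$ is the lowest degree occurring in it. We
say that $f$ has \emph{frequency} $\lambda$ if $(L-i\lambda)^kf=0$ for
some $k$. Such elements span $\A$, and they have two properties.
\begin{itemize}
\item[(i)] Frequencies add under multiplication. This follows by
iterating the identity
$(L-i\lambda-i\lambda')(fg)=((L-i\lambda)f)g+f(L-i\lambda')g$.
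\item[(ii)] If $f\ne0$ has frequency $\lambda$ and order $d$, then
$\lambda$ is real and within $d\gamma$ of an integer. Indeed, the part
of $f$ of degree $d$ is annihilated by a power of $L_0-i\lambda$, so
$i\lambda$ is a sum of $d$ eigenvalues of $J$.
\end{itemize}
For a smooth function $g$ on $\R$, let $g[L]$ be the usual matrix
function $g(-iL)$. On elements of frequency $\lambda$ it is the finite
sum $\sum_k g^{(k)}(\lambda)(-iL-\lambda)^k/k!$. If
$g(\omega)=\int e^{i\omega t}w_g(\dif t)$ for a measure $w_g$ with
finite absolute moments, expanding the exponential gives
$g[L]=\int e^{tL}w_g(\dif t)$. We define $g[J]$ in the same way.

Fix a smooth even probability density $\eta$, with support in
$(-\frac1{16},\frac1{16})$ and $\eta(0)>0$; a specific choice is made
in Section~\ref{sec:estimates}. Define $\psi$ and $\varphi$ by
$$
\psi'(\omega)=\sum_{k\in\Z}\eta(\omega-k-\tfrac12),\qquad\psi(0)=0,
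\qquad\varphi(\omega)=\psi(\omega)/\omega .
$$
Thus $\psi$ is a smooth rounding to the nearest integer: it equals $k$
for $|\omega-k|\le\frac7{16}$. In particular $\varphi$ is smooth and
vanishes near $0$. The constant of motion is
\begin{equation}\label{eq:Phi}
\boxed{\ \Phi=\frac1{2\eta(0)}\,\eta[L]
\bigl(z\cdot\varphi[L]\nabla H\bigr)\in\A\ }
\end{equation}
where operators act on vectors componentwise.

Let $Q=L\varphi[L]=i\psi[L]$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:leibniz}
For all $f_1,\dots,f_l\in\A$,
$$
\eta[L]\sum_{j=1}^l f_1\cdots f_{j-1}(Qf_j)f_{j+1}\cdots f_l=0 .
$$
\end{lemma}

\begin{proof}
By multilinearity we may assume that $f_j\ne0$ has frequency
$\lambda_j$ and order $d_j$. By (ii), $\lambda_j=k_j+\theta_j$ with
$k_j\in\Z$ and $|\theta_j|\le d_j\gamma$. Since $Qf_j$ is a polynomial
in $L$ applied to $f_j$, every summand has frequency
$\Lambda=\sum\lambda_j$ and order at least $\sum d_j$. It is zero if
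$\sum d_j>n$, and it is annihilated by $\eta[L]$ if
$|\Lambda|\ge\frac1{16}$.

In the remaining case $\sum|\theta_j|\le n\gamma\le\frac34$ and
$|\Lambda|<\frac1{16}$. The integer $\sum k_j=\Lambda-\sum\theta_j$
then has modulus less than one, so it is zero. Hence
$\sum\theta_j=\Lambda$, and for each $j$
$$
2|\theta_j|\le|\Lambda|+\sum_{j'}|\theta_{j'}|<\tfrac78 .
$$
Thus $\psi=k_j$ near $\lambda_j$, so that $Qf_j=ik_jf_j$. The sum
equals $i(\sum k_j)f_1\cdots f_l=0$.
\end{proof}

\begin{lemma}\label{lem:conserved}
$L\Phi=0$ in $\A$.
\end{lemma}

\begin{proof}
Since $Lz=J\nabla H$ and $J$ is constant and skew--symmetric,
$$
Lz\cdot\varphi[L]\nabla H=-\nabla H\cdot\varphi[L]Lz=-\nabla H\cdot Qz .
$$
Therefore
$$
L\bigl(z\cdot\varphi[L]\nabla H\bigr)
=\bigl(z\cdot Q\nabla H+Qz\cdot\nabla H\bigr)-2\,\nabla H\cdot Qz .
$$
The operator $\eta[L]$ commutes with $L$. It annihilates the bracket on
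the right by Lemma~\ref{lem:leibniz} with $l=2$. The last term is a
linear combination of the elements $z_a^{l-1}Qz_a$, $l=2,3,4$, which
$\eta[L]$ annihilates by the same lemma with $f_1=\dots=f_l=z_a$.
\end{proof}

\subsection{Norm of polynomials and quantitative estimates}
\label{sec:estimates}

To control the dependence on $n$, we take for $\eta$ a classical bump
function: the density of $\sum_{k\ge1}X_k/(32k^2)$, with the $X_k$
independent and uniform on $[-1,1]$. Since $\sum k^{-2}<2$, it has the
required support and $\eta(0)=16$. Its Fourier transform is the product
of the factors $\sin(t/32k^2)/(t/32k^2)$. Those with
$k\le\sqrt{|t|}/8$ have modulus at most $\frac12$, so
$|\hat\eta(t)|\le2^{1-\sqrt{|t|}/8}$ and $\eta$ is smooth.

We have $w_\eta=\hat\eta(t)\,\dif t/2\pi$. Expanding $\psi'$ in a
Fourier series gives
$$
\varphi(\omega)=\int_0^1\psi'(s\omega)\,\dif s
=\sum_{k\in\Z}(-1)^k\hat\eta(2\pi k)\int_0^1e^{2\pi iks\omega}\,\dif s .
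$$
So $w_\varphi$ is the sum, with weights $(-1)^k\hat\eta(2\pi k)$, of
the uniform probability measures between $0$ and $2\pi k$. Both
measures are real, and $e^{c\sqrt{|t|}}$ is integrable against
$|w_\eta|$ and $|w_\varphi|$ for some $c>0$. Using
$y^{4d}\le(4d)!\,e^y$ for $y\ge0$, we obtain
\begin{equation}\label{eq:moments}
\iint(1+|s|+|t|)^{2d}\,|w_\eta|(\dif s)\,|w_\varphi|(\dif t)
\le(Cd^4)^d,\qquad d\ge1 .
\end{equation}

In terms of $Z(t)=e^{tL}z$, the Taylor expansion of the flow, formula
(\ref{eq:Phi}) reads
\begin{equation}\label{eq:average}
\Phi=\frac1{2\eta(0)}\iint Z(s)\cdot\nabla H(Z(s+t))\,
w_\eta(\dif s)\,w_\varphi(\dif t).
\end{equation}
Hence $\Phi=\Phi_2+\dots+\Phi_n$, with $\Phi_d$ real, shift invariant
and homogeneous of degree $d$. The linear part of $Z(t)$ is $e^{tJ}z$,
and $e^{tJ}$ is orthogonal, so
$$
\Phi_2=\tfrac12\,z\cdot\varphi[J]z .
$$

For $f=\sum f_\alpha z^\alpha$ put
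$\|f\|_\rho=\sum|f_\alpha|\rho^{|\alpha|}$ and $\|f\|=\|f\|_1$. These
norms are submultiplicative, also on $\A$.

\begin{lemma}\label{lem:norms}
One has $\|\Phi_d\|\le N(Cd^4)^d$ and $\|E^+-\Phi_2\|\le CN\gamma^2$.
\end{lemma}

\begin{proof}
Let $|X|_\infty$ be the largest absolute row sum of a matrix $X$. We
claim that
\begin{equation}\label{eq:linear}
|e^{tJ}|_\infty\le C\sqrt T\qquad\mbox{for }|t|\le T,\quad T\ge1 .
\end{equation}
Each row is a unit vector, so its entries within distance $6T$ of the
diagonal contribute at most $\sqrt{13T}$. The others come only from the
powers $J^k$ with $k>6T$, and contribute at most
$\sum_{k>6T}(2T)^k/k!\le\sum_k(e/3)^k$. This proves (\ref{eq:linear}).

Since $e^{tL}$ is an automorphism, $\dot Z=J\nabla H(Z)$ in $\A$, and
so
$$
Z(t)=e^{tJ}z+\int_0^te^{(t-s)J}J\,\nabla(H-H_0)(Z(s))\,\dif s .
$$
Let $y(t)=\max_a\max_{|s|\le t}\|Z_a(s)\|_\rho$. As long as $t\le T$
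and $y(t)\le1$, we get
$$
y(t)\le b\sqrt T\rho+b\,T^{3/2}y(t)^2,
$$
with $b\ge1$ depending only on $V$. Choose $\rho=(3bT)^{-2}$ and put
$y_0=2b\sqrt T\rho<1$. Then $y(0)=\rho<y_0$, while $y(t)=y_0$ would
give $y_0\le(\frac12+\frac29)y_0$. By continuity $y(T)<1$.

Apply this with $T=1+|s|+|t|$. The integrand of (\ref{eq:average}) has
$\|\cdot\|_\rho\le CN$, so its part of degree $d$ has
$\|\cdot\|\le CN(3bT)^{2d}$. The first bound now follows from
(\ref{eq:moments}).

For the second, fix $g\in C_c^\infty(\R)$ which vanishes on
$[-\frac12,\frac12]$ and equals $|\omega|^{-3}(1+|\omega|)^{-1}$ for
$1\le|\omega|\le2$. As $\gamma\le\frac38$, we have $\varphi=0$ on the
acoustic band and $\varphi=1/|\omega|$ on the optical one. Comparing
eigenvalues,
$$
P^+-\varphi[J]=g[J]\,(J^4+J^2).
$$
By (\ref{eq:linear}), $|g[J]|_\infty\le C$. By (\ref{eq:bands}),
$J^4+J^2$ has Euclidean operator norm at most $2\gamma^2$, and it has
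at most nine nonzero entries in each row. Hence
$|P^+-\varphi[J]|_\infty\le C\gamma^2$, and it remains to sum over the
$4N$ rows.
\end{proof}

\subsection{Estimate for the variances}

From now on $\beta$ and $N$ exceed constants depending only on $V$.

\begin{lemma}\label{lem:variance}
If $f$ is a real, shift invariant, homogeneous polynomial of degree
$d\ge1$, then
$$
\sigma_f\le\Bigl(\frac{Cd}{\beta}\Bigr)^{d/2}\frac{\|f\|}{\sqrt N}.
$$
\end{lemma}

The $z_a$ fail to be independent only because $\sum v_j=0$. For
functions of at most $N$ variables, dropping this constraint costs a
factor of two, as is proved in Appendix~\ref{app:measure}:

\begin{lemma}\label{lem:product}
There is a product probability measure $\nu$ on $\R^{4N}$ such that
$\int z_a^{2d}\,\dif\nu\le(Cd/\beta)^d$ for all $a$ and $d\ge1$, and
$\langle G\rangle\le2\int G\,\dif\nu$ for every $G\ge0$ depending on at
most $N$ of the $z_a$.
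\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Since $f$ is the average of its $N$ shifts, it suffices to show that
$F=\sum_{j\in\Z_N}\tau^jY$ satisfies
$\sigma_F\le\sqrt N(Cd/\beta)^{d/2}$ for each monomial $Y=z^\alpha$ of
degree $d$. By H\"older's inequality and Lemma~\ref{lem:product}, each
$\tau^jY$ has $L^2$ norm at most $h=(Cd/\beta)^{d/2}$, for both $\nu$
and $\mu$. If $d>N$, then $\sigma_F\le Nh\le\sqrt{Nd}\,h$, which is
enough.

If $d\le N$, split $\Z_N$ into at most $2d$ sets $I$ with $|I|\le N/d$.
Each $F_I=\sum_{j\in I}\tau^jY$ depends on at most $N$ variables. A
given shift of $Y$ shares a variable with at most $d^2$ shifts, and
under $\nu$ it is independent of each of the others. Hence
$$
\sigma^2_{F_I}\le
\Bigl\langle\Bigl(F_I-\int F_I\,\dif\nu\Bigr)^2\Bigr\rangle
\le2\,\mathrm{Var}_\nu F_I\le2|I|d^2h^2\le2Nd\,h^2 .
$$
So $\sigma_F\le(2d)^{3/2}\sqrt N\,h$, and the prefactor $(2d)^{3/2}$ is
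absorbed by enlarging $C$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:aux}}

Regard $\Phi$ as a function on phase space. By
Lemma~\ref{lem:conserved}, its time derivative has no terms of degree
at most $n$. Thus $\dot\Phi=\Upsilon_{n+1}+\Upsilon_{n+2}$, where
$$
\Upsilon_{n+1}=L_1\Phi_n+L_2\Phi_{n-1},\qquad
\Upsilon_{n+2}=L_2\Phi_n,\qquad\Phi_1=0 .
$$
By the Leibniz rule, $\|L_kf\|\le Cd\|f\|$ for $f$ of degree $d$.
Lemmas~\ref{lem:norms} and \ref{lem:variance} therefore give, for a
suitable $C_1$,
$$
\sigma_{\Phi_d}\le\sqrt N\Bigl(\frac{C_1d^9}{4\beta}\Bigr)^{d/2},\quad
\sigma_{\Upsilon_d}\le\sqrt N\Bigl(\frac{C_1n^9}{4\beta}\Bigr)^{d/2},
\quad\sigma_{E^+-\Phi_2}\le C\frac{\sqrt N}\beta\gamma^2 .
$$
If $\beta\ge C_1n^9$, the first bound in (\ref{eq:aux}) follows at
once, and the second follows from
$$
\sum_{d=3}^n\sigma_{\Phi_d}\le
\frac{\sqrt N}{\beta^{3/2}}\sum_{d\ge3}(C_1d^9)^{3/2}\,2^{-d}
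\le C\frac{\sqrt N}{\beta^{3/2}} .
$$
Take $\beta^*\ge2^9C_1$, so that this argument always applies to $n=2$
and gives $\sigma_{\dot\Phi_2}\le\sqrt N$. If $\beta<C_1n^9$, both
bounds in (\ref{eq:aux}) then hold with $\Phi_2$ in place of
$\Phi$. \qed

\section{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:main}}
\label{sec:deduction}

We return to the original unit of time. The kinetic part of $E^\pm$ is
$1/(2\beta)$ times a $\chi^2$ variable with $N$ degrees of freedom, and
it is independent of the potential part (see (\ref{eq:branch})). Hence
\begin{equation}\label{eq:lower}
\sigma^2_{E^\pm}\ge N/(2\beta^2).
\end{equation}
Write $E^+=\Phi+R^+$ and $E^-=H-\Phi+R^-$, so that
$R^-=-R^+-(H-H_0)$. Lemma~\ref{lem:variance} gives
$\sigma_{H-H_0}\le C\sqrt N\beta^{-3/2}$, and with (\ref{eq:aux}) we
get
$$
\sigma^2_{R^\pm}\le CN\beta^{-2}(\beta^{-1}+\gamma^4).
$$
Since $H$ and $\mu$ are invariant, $\langle\dot\Phi\rangle=0$ and
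$$
\|E^\pm_t-E^\pm\|_{L^2(\mu)}\le
\Omega|t|\,\sigma_{\dot\Phi}+2\sigma_{R^\pm}.
$$
Together with (\ref{eq:aux}) and (\ref{eq:lower}), this yields, for
every integer $2\le n\le3/(4\gamma)$,
\begin{equation}\label{eq:general}
\begin{split}
C_{E^\pm}(0)-C_{E^\pm}(t)&=
\tfrac12\bigl\langle(E^\pm_t-E^\pm)^2\bigr\rangle\\
&\le\Bigl[C\Bigl(\frac1\beta+\gamma^4\Bigr)
+2(\beta\Omega t)^2\Bigl(\frac{C_1n^9}\beta\Bigr)^{n+1}\Bigr]
\sigma^2_{E^\pm}.
\end{split}
\end{equation}
It remains to choose $n$ so that the last term in the square bracket is
at most $2/\beta$ for $|t|\le K_1\beta^{S/2}$. Take $M=1024$, so that
$1/\gamma>32$ and $S\ge16$. Then $n=S+2$ is admissible, and it gives
(\ref{eq:main}) with
$$
K_1=\Omega^{-1}\bigl(C_1(S+2)^9\bigr)^{-(S+3)/2}.
$$

For the last statement, take also $\beta^*\ge C_1^6$, let
$\beta>\beta^*\gamma^{-54}$ and choose $n=\lfloor3/(4\gamma)\rfloor$.
Then $C_1n^9\le\beta^{1/6}$, $n+1\ge3S/2$ and $\gamma^{-2}\le\beta$.
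With $K_1=\sqrt{m_1/(2K)}=(\gamma\Omega)^{-1}$, the term in question is
at most
$$
2\gamma^{-2}\beta^{S+2}\beta^{-5S/4}\le2\beta^{3-S/4}\le2/\beta .
$$
This proves Theorem~\ref{th:main}. Corollary~\ref{cor:main} follows
from the equality in (\ref{eq:general}) and Chebyshev's
inequality. \qed

\section{Concluding remarks}\label{sec:remarks}

The meaning of (\ref{eq:Phi}) is clearest for a single anharmonic
oscillator, on an orbit of frequency $\omega$ close to one. On its low
nonzero harmonics $\varphi(k\omega)=1/\omega$, while $\eta[L]/\eta(0)$
takes the time average. So $\Phi$ is the average of
$z\cdot\nabla H/(2\omega)$, which is the action
$\frac1{2\pi}\oint p\,\dif x$. The chain has no common period, but
Lemma~\ref{lem:leibniz} shows that rounding each frequency to an
integer can take the place of one.

Estimate (\ref{eq:general}) is also informative when the temperature is
small but fixed and the mass ratio tends to infinity. Choosing
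$n=\lfloor(\beta/(e^2C_1))^{1/9}\rfloor$, one finds that the bound in
(\ref{eq:main}) holds for $\Omega|t|\le\beta^{-3/2}\exp(c\beta^{1/9})$,
uniformly in $m_1/m_2\ge C\beta^{2/9}$.

\appendix
\section{Normal modes of oscillation}\label{app:modes}

Put $c_j=\sqrt{m_2/(2m_j)}$ and $(Du)_j=c_{j+1}u_{j+1}-c_ju_j$. In the
time unit $\Omega^{-1}$, Hamilton's equations are $\dot v=Du$ and
$\dot u=-D^TU'(v)$. In block form,
$$
J=\begin{pmatrix}0&-D^T\\ D&0\end{pmatrix},\qquad
-J^2=\begin{pmatrix}D^TD&0\\0&DD^T\end{pmatrix}.
$$
On Bloch waves of wave number $\kappa=2\pi k/N$, the matrix $D^TD$ acts
as
$$
\begin{pmatrix}\gamma^2&-\frac\gamma2(1+e^{-i\kappa})\\
-\frac\gamma2(1+e^{i\kappa})&1\end{pmatrix}.
$$
Its eigenvalues are
$\frac12\bigl(1+\gamma^2\pm\sqrt{1+\gamma^4+2\gamma^2\cos\kappa}\bigr)
=(\omega_k^\pm/\Omega)^2$, in agreement with (\ref{eq:freq}). The
square root lies between $1-\gamma^2$ and $1+\gamma^2$, and $DD^T$ has
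the same eigenvalues as $D^TD$. This gives (\ref{eq:bands}).

Let $\Pi^\pm$ and $\tilde\Pi^\pm$ be the spectral projections of $D^TD$
and $DD^T$ on the two bands. They have rank $N$, and
$D\Pi^\pm=\tilde\Pi^\pm D$. With $q_j=\sqrt{m_j}\,x_j$ we have
$v=\Omega Dq$, and the normal coordinates are the components of $q$ and
$u$ in an orthonormal eigenbasis of $D^TD$. Therefore
\begin{equation}\label{eq:branch}
E^\pm=\tfrac12|\Pi^\pm u|^2+\tfrac12|\Omega D\Pi^\pm q|^2
=\tfrac12|\Pi^\pm u|^2+\tfrac12|\tilde\Pi^\pm v|^2
=\tfrac12z\cdot P^\pm z .
\end{equation}

\section{Proof of Lemma~\ref{lem:product}}\label{app:measure}

Consider the probability density
$\varrho(y)\propto\exp(-\beta U(y/\sqrt\beta)+\theta y)$. By
(\ref{eq:V}), $\beta U(y/\sqrt\beta)\ge cy^2$, and this polynomial
tends to $y^2/2$ coefficientwise as $\beta\to\infty$. The mean of
$\varrho$ is continuous in $\theta$ and tends to $\theta$ as
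$\beta\to\infty$. For large $\beta$ we can thus choose
$\theta=\theta(\beta)\to0$ so that the mean is zero. Then $\varrho$
tends pointwise to the standard Gaussian density, and
$\varrho+|\varrho''|\le Ce^{-cy^2}$ uniformly in $\beta$.

Let $\nu$ be the product measure under which each $\sqrt\beta\,u_j$ is
standard Gaussian and each $y_j=\sqrt\beta\,v_j$ has density $\varrho$.
The Gaussian bound gives the moment estimate. Conditioning $\nu$ on
$\sum y_j=0$ gives $\mu$, because the terms $\theta y_j$ cancel. For
any set $I$ of $N$ bonds, the law of $(u,(y_j)_{j\in I})$ under $\mu$
therefore has density
\begin{equation}\label{eq:ratio}
\varrho^{*N}\Bigl(-\sum_{j\in I}y_j\Bigr)\Big/\varrho^{*2N}(0)
\end{equation}
with respect to its law under $\nu$. We must show that this is at
most $2$.

For large $\beta$ one has $|\hat\varrho(\xi)|\le(1+c\xi^2)^{-1}$ for
all $\xi$. Near zero this follows from Taylor's formula, since the
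variance tends to one and the third absolute moment is bounded. For
large $|\xi|$ it follows from
$|\hat\varrho(\xi)|\le\xi^{-2}\int|\varrho''|$. In between it follows
from the uniform convergence of $\hat\varrho$ to $e^{-\xi^2/2}$.
Consequently
$$
|\hat\varrho(\xi/\sqrt k)|^k\le(1+c\xi^2/k)^{-k}\le(1+c\xi^2)^{-1}.
$$
By Taylor's formula again, $\hat\varrho(\xi/\sqrt k)^k\to e^{-\xi^2/2}$
as $\min(k,\beta)\to\infty$. Dominated convergence and Fourier
inversion show that $\sqrt k\,\varrho^{*k}(\sqrt k\,y)$ tends to the
standard Gaussian density, uniformly in $y$. The supremum of
(\ref{eq:ratio}) thus tends to $\sqrt2$ as $\min(N,\beta)\to\infty$. It
is at most $2$ once $N$ and $\beta$ exceed constants depending only
on $V$. \qed

\end{document}
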